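\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}

\title{One-sided epsilon-approximants from recursive partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multiset $A$ is a \emph{one-sided $\veps$-approximant} for a finite set $P\subset\R^d$ if every convex set that holds an $\alpha$-fraction of $P$ holds at least an $(\alpha-\veps)$-fraction of~$A$. Bukh and Nivasch proved that such an $A$ can be found with size bounded in terms of $\veps$ and $d$ alone. Their bound is a tower of height~$d$.

We give a short, self-contained proof of their theorem. It yields a bound that is polynomial in $1/\veps$ for every fixed~$d$.
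\end{abstract}

\section{Introduction}\label{sec_intro}

Many arguments in combinatorial geometry begin by trading a large point set for a small one that looks the same to a given family of test sets. How small the substitute can be depends on what ``the same'' means. We start with the two classical meanings.

Let $P\subset\R^d$ be finite and nonempty, and let $\F$ be a family of subsets of~$\R^d$. An \emph{$\veps$-approximant} for $P$ is a finite set $A$ such that the fractions $\abs{C\cap A}/\abs{A}$ and $\abs{C\cap P}/\abs{P}$ differ by at most $\veps$ for every $C\in\F$. An \emph{$\veps$-net} is only required to meet each $C\in\F$ that holds more than an $\veps$-fraction of~$P$. When $\F$ has finite VC dimension, both can be found with size independent of $\abs{P}$, by theorems of Vapnik and Chervonenkis~\cite{vc} and of Haussler and Welzl~\cite{hw}.

From now on $\F$ is the family of all convex sets, whose VC dimension is infinite for $d\ge2$. Here the two notions part ways. Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{abfk} proved that $\veps$-nets of bounded size still exist, provided that they may use points outside~$P$. Bukh and Nivasch~\cite{bn} observed that $\veps$-approximants of bounded size do not, already for points in convex position in the plane. They proposed keeping just one of the two inequalities: a nonempty finite multiset $A\subset\R^d$ is a \emph{one-sided $\veps$-approximant} for $P$ if
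\[
  \frac{\abs{C\cap A}}{\abs{A}}\ge\frac{\abs{C\cap P}}{\abs{P}}-\veps
  \qquad\text{for every convex }C\subseteq\R^d,
\]
where points are counted with multiplicity. Their main theorem says that one-sided approximants of bounded size always exist. We prove it in the following quantitative form.

\begin{theorem}\label{thm_main}
Let $d\ge1$, let $\veps\in(0,1]$, and put $r\eqdef3^d$. Every finite nonempty set $P\subset\R^d$ has a one-sided $\veps$-approximant of size at most $r\,(1/\veps)^{r\ln r}$.
\end{theorem}

The proof in \cite{bn} combines a semialgebraic regularity lemma, a hypergraph Tur\'an bound, a geometric Ramsey theorem, Tverberg's theorem, a lemma on interval chains and a perturbation argument. It gives a tower of height $d$ with a power of $1/\veps$ on top, and a better bound is the main problem posed there. We know of no other proof or later improvement. The proof below uses nothing beyond the intermediate value theorem, and it makes no general position assumption.

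\section{Outline of the construction and of the paper}\label{sec_outline}

There are two steps.
\begin{enumerate}
\item We split $P$ into $r$ equal parts and find a point, the \emph{center}, that lies in every convex set meeting all the parts.
\item We let $A$ consist of many copies of the center, together with approximants built recursively for the parts.
\end{enumerate}
A convex set that contains the center collects all its copies. A convex set that misses the center misses an entire part, and so incurs no error in that part. Either way, one of the $r$ error terms disappears, and each level of the recursion multiplies the error by $1-1/r$.

Step~1 is carried out in Section~\ref{sec_geometric}. It is a discrete variant of the partition theorem of Yao and Yao~\cite{yy}, which splits a continuous measure into $2^d$ cones with a common apex. The projection argument is theirs, and the idea of finding the direction of projection one coordinate at a time is due to Lehec~\cite{lehec}. We give a full proof, in which a monotonicity property replaces Lehec's uniqueness and continuity arguments, and cutting into thirds instead of halves takes care of ties.

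Step~2 is carried out in Section~\ref{sec_construction}. Recursive partitioning is a standard way to build $\veps$-nets for convex sets; see Matou\v{s}ek and Wagner~\cite{mw}. If memory serves, a planar net made of the centers of repeated four-way partitions already appears in~\cite{abfk}. Our multiplicities are those that Bukh and Nivasch give to their layers of interval chains \cite[Section~5]{bn}. The contribution of this paper is to attach these multiplicities to Yao--Yao centers. They then apply directly to an arbitrary point set, and the reduction to highly structured sequences, which takes up most of~\cite{bn}, is not needed.

Section~\ref{sec_remarks} collects a problem and some remarks.

\section{Geometric preliminaries}\label{sec_geometric}

We regard a multiset as a finite sequence of points. Splitting it into parts means splitting the set of indices, so copies of one point may go to different parts.

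\subsection{Mean-like functions}

Call $f\colon\R^m\to\R$ \emph{mean-like} if it is nondecreasing in each variable, and adding the same constant to all the variables adds that constant to the value. For example, the $i$-th smallest of the variables is mean-like, and so is an average of mean-like functions.

\begin{lemma}\label{lem_balance}
Let $f,g\colon\R^m\to\R$ be mean-like, and fix vectors $u,w\in\R^m$ with positive entries. For all $y,z\in\R^m$ there is a unique $\lambda\in\R$ with
\[
  f(y+\lambda u)=g(z-\lambda w),
\]
and this common value is a mean-like function of $(y,z)\in\R^{2m}$.
\end{lemma}
\begin{proof}
When $\lambda$ grows by $\delta>0$, the left side grows by an amount between $\delta\min_i u_i$ and $\delta\max_i u_i$. So it is a continuous increasing bijection of~$\R$. Likewise, the right side is a continuous decreasing bijection. The two graphs therefore cross exactly once, at height
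\[
  \max_{\lambda\in\R}\,\min\{f(y+\lambda u),\,g(z-\lambda w)\}.
\]
This expression is mean-like in $(y,z)$ because $f$ and $g$ are mean-like.
\end{proof}

\subsection{Centers}

A point $a\in\R^d$ is a \emph{center} of a multiset $P\subset\R^d$ if $P$ can be split into $3^d$ parts of equal size so that every convex set meeting all the parts contains~$a$.

\begin{lemma}\label{lem_center}
Every multiset in $\R^d$ whose size is a positive multiple of $3^d$ has a center.
\end{lemma}
\begin{proof}
By induction on $d$, we assign to each such sequence $P$ a center $c(P)$ with the following additional property, for every $j\le d$.
\begin{itemize}
\item[$(*)$] Once the first $j-1$ coordinates of all the points are fixed, the $j$-th coordinate of $c(P)$ is a mean-like function of their $j$-th coordinates alone.
\end{itemize}
The case $d=0$ is trivial, so let $d\ge1$. Write the points of $P$ as $(t_i,x_i)\in\R\times\R^{d-1}$. Sort them by $t_i$, breaking ties by index, and let $L$, $M$ and $U$ be the index sets of the lower, middle and upper thirds. Let $\tau$ be the average of the $t_i$ with $i\in M$. We shall take $c(P)\eqdef(\tau,b)$ for a suitable $b\in\R^{d-1}$. Since $\tau$ is a mean-like function of all the $t_i$, property $(*)$ holds for the first coordinate. Note that $L$, $M$, $U$, $\tau$ and the case distinction below depend only on the~$t_i$.

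\medskip
\emph{Case 1: $t_i=\tau$ for all $i\in M$.} Let $b\eqdef c\bigl((x_i)_{i\in M}\bigr)$, so that $(*)$ is inherited. Split $M$ into the $3^{d-1}$ parts that come with $b$, and split each of $L$ and $U$ arbitrarily into $3^{d-1}$ equal parts. If a convex set meets all the parts, then its intersection with the hyperplane $t=\tau$ meets all the parts of $M$, and so contains $(\tau,b)$.

\medskip
\emph{Case 2: the $t_i$ with $i\in M$ are not all equal.} Then $t_i<\tau$ for $i\in L$, and $t_i>\tau$ for $i\in U$. For $v\in\R^{d-1}$, let
\[
  \pi_v(t,x)\eqdef x+(\tau-t)v
\]
be the projection to the hyperplane $t=\tau$ in the direction $(1,v)$. Let $L_v$ and $U_v$ be the images under $\pi_v$ of the lower and upper thirds. We choose $v_1,\dotsc,v_{d-1}$ in turn so that $c(L_v)=c(U_v)$.

Suppose that $v_1,\dotsc,v_{j-1}$ have been chosen. This fixes the first $j-1$ coordinates of the points of $L_v$ and $U_v$. By $(*)$ in dimension $d-1$, the $j$-th coordinates of $c(L_v)$ and $c(U_v)$ are
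\[
  f\Bigl(\bigl(x_{i,j}+v_j(\tau-t_i)\bigr)_{i\in L}\Bigr)
  \qquad\text{and}\qquad
  g\Bigl(\bigl(x_{i,j}-v_j(t_i-\tau)\bigr)_{i\in U}\Bigr)
\]
for some mean-like $f$ and $g$, whatever $v_{j+1},\dotsc,v_{d-1}$ may be. By Lemma~\ref{lem_balance}, exactly one $v_j$ makes these two numbers equal. Choose it, and let $b_j$ be the common value. The earlier choices $v_1,\dotsc,v_{j-1}$, and hence $f$ and $g$, depend only on the $t_i$ and the first $j-1$ coordinates of the~$x_i$. With these fixed, $b_j$ is a mean-like function of the $x_{i,j}$, again by Lemma~\ref{lem_balance}. This proves $(*)$.

We now have $c(L_v)=c(U_v)=b$. Split $L$ and $U$ into the parts that come with these two centers, and split $M$ arbitrarily into $3^{d-1}$ equal parts. Suppose that a convex set $C$ meets all the parts. The convex set $\pi_v(C\cap\{t<\tau\})$ meets all the parts of $L_v$, and so it contains~$b$. That is, $C$ contains a point of the line $\pi_v^{-1}(b)$ with $t<\tau$. In the same way, $C$ contains a point of this line with $t>\tau$. The point $(\tau,b)$ lies between the two, so it belongs to~$C$.
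\end{proof}

\section{Construction of the one-sided approximants}\label{sec_construction}

Recall that $r=3^d$ and $d\ge1$.

\begin{lemma}\label{lem_recursion}
Let $k\ge0$, and let $P\subset\R^d$ be a multiset whose size is a positive multiple of~$r^k$. There is a multiset $A$ of size $r^k-(r-1)^k$ such that every convex set $C$ satisfies
\[
  \abs{C\cap A}\ge r^k\,\frac{\abs{C\cap P}}{\abs{P}}-(r-1)^k.
\]
\end{lemma}
\begin{proof}
For $k=0$, take $A$ empty. To pass from $k$ to $k+1$, use Lemma~\ref{lem_center} to find a center $a$ of $P$, with parts $P_1,\dotsc,P_r$. The induction hypothesis gives a multiset $A_i$ for each~$P_i$. Let $A$ consist of $A_1,\dotsc,A_r$ together with $(r-1)^k$ copies of~$a$. Then
\[
  \abs{A}=r\bigl(r^k-(r-1)^k\bigr)+(r-1)^k=r^{k+1}-(r-1)^{k+1}.
\]
Let $C$ be convex. As $\abs{P_i}=\abs{P}/r$, adding the inequalities for $A_1,\dotsc,A_r$ gives
\begin{equation}\label{eq_sum}
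  \sum_{i=1}^r\abs{C\cap A_i}\ge r^{k+1}\,\frac{\abs{C\cap P}}{\abs{P}}-r(r-1)^k.
\end{equation}
It remains to gain a further $(r-1)^k$. If $a\in C$, the copies of $a$ supply it. If $a\notin C$, then $C$ misses some part $P_i$. For this $i$, the inequality used in \eqref{eq_sum} was $\abs{C\cap A_i}\ge-(r-1)^k$, and we may replace it by $\abs{C\cap A_i}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $k\eqdef\lfloor r\ln(1/\veps)\rfloor+1$, so that $(1-1/r)^k\le e^{-k/r}\le\veps$. Repeat each point of $P$ exactly $r^k$ times, which changes none of the fractions $\abs{C\cap P}/\abs{P}$, and apply Lemma~\ref{lem_recursion}. The resulting multiset satisfies $0<\abs{A}\le r^k\le r\,(1/\veps)^{r\ln r}$, and for every convex set $C$ we have
\[
  \frac{\abs{C\cap A}}{\abs{A}}\ge\frac{\abs{C\cap A}}{r^k}
  \ge\frac{\abs{C\cap P}}{\abs{P}}-\Bigl(1-\frac1r\Bigr)^k
  \ge\frac{\abs{C\cap P}}{\abs{P}}-\veps.\qedhere
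\]
\end{proof}

\section{Problems and remarks}\label{sec_remarks}

\begin{itemize}
\item We have not tried to optimize the exponent in Theorem~\ref{thm_main}, but it must grow with~$d$. Indeed, a one-sided $\veps$-approximant is an $\veps$-net, and Bhore, Browne and Zheng~\cite{bbz} recently constructed, for each $d\ge3$, point sets whose $\veps$-nets have size $\Omega_d(\veps^{-\gamma_d})$ with $\gamma_d=\sqrt{d/2}+O(1)$. On the other hand, $\veps$-nets exist with an exponent smaller than $d$, by work of Rubin~\cite{rubin}. Is the best exponent for one-sided approximants larger than the best exponent for nets?

\item As noted in~\cite{bn}, the approximant can be taken to be a set rather than a multiset. Our construction gives this too, still with polynomial size. Put $R\eqdef2r$. Given a set of distinct points whose size is a positive multiple of $R$, cut it into two equal halves by a hyperplane that avoids it, and apply Lemma~\ref{lem_center} to each half. The two centers lie in the convex hulls of their halves, so they are distinct. A convex set that meets all $R$ parts contains the segment joining them. Hence the proof of Lemma~\ref{lem_recursion} works with $R$ in place of $r$, and with distinct points of this segment in place of the copies of~$a$. As each segment is infinite, all the points used in the recursion can be chosen distinct.

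For divisibility, let $k\eqdef\lfloor R\ln(1/\veps)\rfloor+1$. If $\abs{P}<R^k/\veps$, take $A\eqdef P$. Otherwise, discard fewer than $R^k$ points to make $\abs{P}$ a multiple of $R^k$, which adds at most $\veps$ to the error. In both cases we obtain a set of at most $R^k/\veps$ points that is a one-sided $2\veps$-approximant for~$P$.
\end{itemize}

\end{document}
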